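\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem~A}
\newtheorem*{theoremB}{Theorem~B}
\newtheorem*{theoremC}{Theorem~C}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Event}{\mathcal{E}}
\newcommand{\Row}{{\rm row}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\w}{\widetilde}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title{A short proof of the outlier formula for sparse Wigner matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this note, we give a short proof of the theorem of Tikhomirov and Youssef on the extreme eigenvalues of sparse Wigner matrices. Let $W_n$ be a symmetric random matrix whose entries are bounded centered variables of unit variance, each retained with probability $p_n$, where $np_n\to\infty$. The theorem says that $\|W_n\|$, and any fixed number of the next singular values, are asymptotic to
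$$\theta_n+\frac{np_n}{\theta_n},\qquad \theta_n^2=\max\big(\max_i\|\Row_i(W_n)\|_2^2-np_n,\;np_n\big).$$
A single argument covers all levels of sparsity, as well as the non-centered version of the theorem. It involves no counting of paths, no non-backtracking operator and no analysis of neighborhoods in the underlying graph. We evaluate the resolvent at the first real point where it satisfies three a priori bounds, and use the Schur complement formula to show that none of the bounds is attained.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The semi-circular law accounts for all but $o(n)$ eigenvalues of a large symmetric random matrix with independent entries, and leaves open the position of the remaining ones. For dense matrices with light-tailed entries, they stay at the support of the law \cite{FK,BY}. For sparse matrices, an unusually heavy row can push them out.

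We work with the following model. Fix a bounded real random variable $\xi$ with $\E\xi^2=1$, and a sequence $(p_n)$ in $(0,1]$ with $np_n\to\infty$. Let $W_n$ be an $n\times n$ symmetric matrix whose entries on and above the diagonal are independent copies of $b_n\xi$, where $b_n$ is a $0/1$ variable of mean $p_n$ independent of $\xi$. Write $\lambda_{|k|}(W_n)$ for the eigenvalue with the $k$-th largest absolute value, and put
$$
\rho_n:=\theta_n+\frac{np_n}{\theta_n},\qquad
\theta_n:=\sqrt{\max\big(\max_{i\leq n}\|\Row_i(W_n)\|_2^2-np_n,\;np_n\big)}.
$$
When $np_n\gg\log n$, the centered matrix has norm $(2+o(1))\sqrt{np_n}$; see \cite{BBK2,LVY} and the references there. When $np_n\ll\log n$, the non-trivial extreme eigenvalues of the Erd\H os--R\'enyi graph are close to square roots of the largest degrees \cite{BBK1}. Tikhomirov and Youssef \cite{TY} found a formula valid in both regimes and in the window between them.

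\begin{theoremA}[\cite{TY}]
Suppose that $\E\xi=0$. Then $|\lambda_{|k|}(W_n)|/\rho_n\to1$ in probability for every fixed $k\geq1$. In particular, $\|W_n\|/\rho_n\to 1$ in probability.
\end{theoremA}

\begin{theoremB}[\cite{TY}]
Let the mean of $\xi$ be arbitrary, and suppose that $p_n\to0$. Then $|\lambda_{|k|}(W_n)|/\rho_n\to1$ in probability for every fixed $k\geq2$.
\end{theoremB}

Together with the asymptotics of the maximal degree, Theorem~B places the threshold for non-trivial outliers of the Erd\H os--R\'enyi graph at $np_n=\log n/\log(4/e)$ \cite[Corollary~C]{TY}.

We know of two earlier approaches to these theorems. The one in \cite{TY} is a trace method built on an elaborate encoding of closed paths. It needs a separate cancellation argument for paths with many simple edges, earlier results for the very sparse and the denser regimes, and a coupling for non-centered entries. Independently, Alt, Ducatez and Knowles \cite{ADK1,ADK2} located all the outliers, with error bounds, when $np_n$ exceeds a suitable power of $\log n$. They combine an Ihara--Bass formula and the bound on the non-backtracking spectral radius from \cite{BBK2}, itself proved by counting paths, with a pruning of the graph and an analysis of the balls around vertices of large degree.

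The purpose of this note is to prove Theorems~A and~B in full without any of these ingredients. Apart from linear algebra, we use the inequalities of Chernoff and Talagrand, the variance of a permuted sum, and the global semi-circular law. We do not recover the finer information in \cite{ADK1,ADK2}.

Both theorems will be deduced from one statement, in which the matrix is scaled so that its longest row has length about one. For $s\in[0,1]$ define
$$
\theta(s):=\sqrt{\max(1-s,s)},\qquad
\Lambda(s):=\theta(s)+\frac{s}{\theta(s)}=
\begin{cases}1/\sqrt{1-s},& s\leq 1/2,\\ 2\sqrt s,& s\geq1/2.\end{cases}
$$

\begin{theoremC}
Let $n\to\infty$ along an infinite set of integers. Let $H$ be an $n\times n$ symmetric matrix whose entries on and above the diagonal are independent copies of a variable $\zeta=\zeta_n$ with
$$
\E\zeta=0,\qquad |\zeta|\leq(\log n)^{-2/5},\qquad n\,\E\zeta^2\leq1,\qquad n\,\E\zeta^2\to s.
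$$
Assume that $\max_{i\leq n}\|\Row_i(H)\|_2\to1$ in probability. Then $\|H\|$ converges in probability to $\Lambda(s)$, and so does the $k$-th largest eigenvalue $\lambda_k(H)$ for every fixed $k$.
\end{theoremC}

Let us indicate the origin of the ideas we use. Controlling an extreme eigenvalue by the resolvent at a moving real point is the barrier method of Batson, Spielman and Srivastava \cite{BSS}. It was applied to sample covariance matrices by Srivastava and Vershynin \cite{SV}, and with sharp constants by Chafa\"\i{} and Tikhomirov \cite{CT}, who raised the question of adapting it to Wigner matrices. Combining the Schur complement formula with concentration of quadratic forms is the usual route to local laws \cite{EKYY,HKM}, and the local law in \cite{ADK2} also allows for a small set of atypical diagonal entries. Our recursion for the square of the resolvent is a form of the stability condition for the cavity equations, which goes back to \cite{AAT}. In the lower bound, we follow \cite{TY} in looking for heavy rows inside a small block and in using Talagrand's inequality for the maximal row norm. The test vectors are of the kind familiar from finite rank perturbations \cite{BN}. The step that we have not seen elsewhere is the choice of the barrier in Section~\ref{s: upper}. It is made for all principal submatrices at once, and it is monotone in the submatrix.

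\section{Overview of the proof}

This section is informal and is not used later. Let $z$ be a real number to the right of the spectrum of $H$, and let $G=(z-H)^{-1}$. Denote by $h$ the $i$-th row of $H$ without its diagonal entry, and by $\w G$ the resolvent of $H$ with the $i$-th row and column deleted. Then $h$ and $\w G$ are independent, and
$$
\frac1{G_{ii}}=z-H_{ii}-\langle h,\w Gh\rangle,\qquad (G^2)_{ii}=G_{ii}^2\big(1+\langle h,\w G^2h\rangle\big).
$$
Suppose that the diagonal entries of $\w G$ are bounded, that almost all of them are at most $x$, and that $\tr\w G^2$ is not much larger than $n$. Then $\langle h,\w Gh\rangle\leq x\|h\|_2^2+o(1)$ with probability $1-o(1/n)$. Now $\|h\|_2^2$ is about $s$ for a typical row and at most about $1$ for every row. So $G$ inherits the three properties of $\w G$ provided that, respectively,
$$
z>x,\qquad z>\frac1x+sx,\qquad sx^2<1.
$$
The last condition makes the second identity a contraction on average. A number $x>0$ with these properties exists precisely when $z>\Lambda(s)$.

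\medskip

{\bf The barrier.} The above reasoning assumes what we want to prove, namely that $z$ lies to the right of the spectrum. To remove the assumption, we fix $z_*>\Lambda(s)$ and give each principal submatrix its own spectral parameter: the smallest $z\geq z_*$ at which its resolvent is positive definite and has the three properties. Deleting a row and a column can only lower this parameter. Hence the two identities survive as inequalities, in which $\w G$ is still independent of $h$ and has the three properties by definition. It follows that, with high probability, $G$ has them with room to spare. By minimality, the parameter of $H$ is then $z_*$ itself.

\medskip

{\bf The lower bound.} For $s\geq1/2$ it follows from the semi-circular law. For $s<1/2$ and $2\sqrt s<z<\Lambda(s)$, a row of length close to one makes the Schur complement $z-\langle h,\w Gh\rangle$ negative. We use $k$ such rows to produce $k$ eigenvalues above $z$.

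\section{Preliminaries}\label{s: prelim}

In Sections~\ref{s: prelim}--\ref{s: lower}, the matrix $H$ is as in Theorem~C, $n$ is large, and
$$
\kappa:=(\log n)^{-2/5},\qquad \delta:=\exp\big(-\sqrt{\log n}\,\big).
$$
The symbols $o(\cdot)$ and $O(\cdot)$ denote deterministic bounds. They may depend on fixed parameters, but are uniform over the dimensions $m\leq n$, the index sets and the matrices under consideration. We write $H_S$ for the principal submatrix indexed by $S\subset[n]$, and $\preceq$ for the positive semidefinite order.

We use four classical facts.

\medskip

{\bf Chernoff's inequality.} If $X_j$ are independent, $0\leq X_j\leq B$ and $\sum_j\E X_j\leq\mu\leq t$, then
$$
\Prob\Big\{\sum\nolimits_jX_j\geq t\Big\}\leq\exp\Big(-\frac{t\log(t/\mu)-t+\mu}{B}\Big).
$$

{\bf Talagrand's inequality} \cite{Tal,Ledoux}. If $F$ is a convex $1$-Lipschitz function of independent variables bounded by $B$ in absolute value, then $\Prob\{|F-\E F|\geq t\}\leq Ce^{-ct^2/B^2}$ for all $t\geq 0$, with universal $C,c>0$. This applies to the maximum of the Euclidean norms of any given rows of a symmetric matrix, viewed as a function of the entries on and above the diagonal.

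\medskip

{\bf Permuted sums} \cite{Hoeffding}. If $v,w\in\R^N$, $N\geq 2$, and $\pi$ is a uniform random permutation of $[N]$, then $\sum_jv_jw_{\pi(j)}$ has mean $\frac1N\sum_jv_j\sum_jw_j$ and variance at most $\frac1{N-1}\|v\|_2^2\|w\|_2^2$.

\medskip

{\bf The semi-circular law} \cite[Theorem~2.9]{BS}. If $J\subset[n]$ is deterministic and $|J|/n\to1$, then the empirical spectral distribution of $H_J$ converges weakly in probability to the semi-circular distribution $\mu_s$ on $[-2\sqrt s,2\sqrt s]$, where $\mu_0$ is the unit mass at $0$. (For $s>0$ the Lindeberg condition of the cited theorem holds because $\kappa\to0$. For $s=0$ it suffices to note that $n^{-1}\E\tr H_J^2\to0$.) Moreover,
\begin{equation}\label{eq: stieltjes}
\varphi(z):=\int\frac{d\mu_s(t)}{z-t}=\frac{2}{z+\sqrt{z^2-4s}},\qquad z>2\sqrt s.
\end{equation}

\medskip

In the next two lemmas, $m\leq n$ and the coordinates of $h\in\R^m$ are independent copies of $\zeta$.

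\begin{lemma}\label{l: chernoff}
Fix $\eps,L>0$. Then
\begin{itemize}
\item[(i)] $\Prob\{\|h\|_2^2>s+\eps\}=o(\delta)$;
\item[(ii)] $\Prob\{\sum_{j\in U}h_j^2>\eps\}=o(1/n)$ for every $U\subset[m]$ with $|U|\leq L\delta n$.
\end{itemize}
\end{lemma}
\begin{proof}
Apply Chernoff's inequality with $B=\kappa^2$. In (i), the choice $\mu=s+\eps/2$ gives the bound $\exp(-c(\log n)^{4/5})$ with $c=c(s,\eps)>0$. In (ii), the choice $\mu=L\delta$ gives $(eL\delta/\eps)^{\eps/\kappa^2}=\exp(-(\eps+o(1))(\log n)^{13/10})$.
\end{proof}

For a symmetric matrix $M$, denote the off-diagonal part of its quadratic form by
$$Z_M(h):=\sum_{i\neq j}M_{ij}h_ih_j.$$

\begin{lemma}\label{l: moments}
Let $M$ be a deterministic symmetric $m\times m$ matrix. Then
$$
\E Z_M(h)^2\leq\frac{2\tr M^2}{n^2},\qquad
\E Z_M(h)^4\leq \frac{C\kappa^4}{n^2}\max_{i,j}M_{ij}^2\,\tr M^2+\frac{C\kappa^2}{n^3}(\tr M^2)^2,
$$
where $C$ is a universal constant.
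\end{lemma}
\begin{proof}
The second moment equals $2(\E\zeta^2)^2\sum_{i\neq j}M_{ij}^2$. In the fourth moment, each term of the expansion defines a loopless multigraph with four edges on its $r$ distinct indices. The term vanishes unless all degrees are at least two, so $r\in\{2,3,4\}$. Since $\E|\zeta|^d\leq\kappa^{d-2}/n$ for $d\geq2$, the product of the coordinates of $h$ has expectation at most $\kappa^{8-2r}n^{-r}$ in absolute value. It remains to sum, for each of the finitely many shapes, the absolute values of the coefficients.

For $r=2$ the sum is at most $\sum_{i,j}M_{ij}^4\leq\max_{i,j}M_{ij}^2\tr M^2$. For $r=3,4$ the shapes are a path with two doubled edges, a triangle with one doubled edge, a four-cycle, and two disjoint doubled edges. In each case the four edges split into two pairs, each of which covers all the vertices. By the inequality $2|abcd|\leq a^2b^2+c^2d^2$, the sum is at most $(\sum_{i,j}M_{ij}^2)^2=(\tr M^2)^2$. Finally, $n^{-4}\leq\kappa^2n^{-3}$.
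\end{proof}

\section{Upper bound for the operator norm}\label{s: upper}

The goal of this section is the following statement.

\begin{theorem}\label{th: upper}
For every fixed $z_*>\Lambda(s)$ we have $\Prob\{\|H\|<z_*\}\to1$.
\end{theorem}

The number $x=1/\theta(s)$ satisfies $sx^2\leq1$ and $x\leq 1/x+sx=\Lambda(s)$. Decreasing it slightly, and then taking $\eps>0$ small, we fix constants $x$, $\eps$ and $K:=1/\eps$ such that
\begin{equation}\label{eq: constants}
sx^2<1,\qquad z_*-3\eps-x(s+\eps)>\frac1x,\qquad z_*-3\eps-x(1+\eps)>\frac1K.
\end{equation}
We call a positive semidefinite matrix $G$ of size at most $n$ {\it tame} if
\begin{itemize}
\item[(T1)] $G_{jj}\leq K$ for all $j$;
\item[(T2)] $G_{jj}>x$ for at most $\delta n$ indices $j$;
\item[(T3)] $\tr G^2\leq n/\sqrt\kappa$.
\end{itemize}

\begin{lemma}\label{l: quadratic}
Let $G$ be a deterministic tame $m\times m$ matrix, and let the coordinates of $h\in\R^m$ be independent copies of $\zeta$. Then
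$$\Prob\big\{\langle h,Gh\rangle>x\|h\|_2^2+2\eps\big\}=o(1/n).$$
\end{lemma}
\begin{proof}
With $U:=\{j:G_{jj}>x\}$, we have
$$\langle h,Gh\rangle\leq x\|h\|_2^2+K\sum_{j\in U}h_j^2+Z_G(h).$$
By (T2) and Lemma~\ref{l: chernoff}(ii), the middle term exceeds $\eps$ with probability $o(1/n)$. Positivity and (T1) give $|G_{ij}|\leq K$. Thus $\E Z_G(h)^4=O(\kappa/n)$ by (T3) and Lemma~\ref{l: moments}, and Markov's inequality completes the proof.
\end{proof}

Now we define the barrier. For non-empty $S\subset[n]$, set
$$
z_S:=\min\big\{z\geq z_*:\ z>\lambda_1(H_S)\mbox{ and }(z-H_S)^{-1}\mbox{ is tame}\big\},
\qquad G_S:=(z_S-H_S)^{-1}.
$$
The minimum exists. Indeed, all large $z$ qualify, tameness is a closed condition, and (T3) keeps $z$ away from $\lambda_1(H_S)$. Note that $G_S$ is a function of $H_S$ alone and is tame for every realization. We let $G_\emptyset$ be the empty matrix.

\begin{lemma}\label{l: schur}
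Let $i\in S$, $T:=S\setminus\{i\}$, $h:=(H_{ij})_{j\in T}$ and $g:=(G_S)_{ii}$. Then
$$
\frac1g\geq z_*-\kappa-\langle h,G_Th\rangle,\qquad
(G_S^2)_{ii}\leq g^2\big(1+\langle h,G_T^2h\rangle\big).
$$
\end{lemma}
\begin{proof}
The case $T=\emptyset$ is trivial. Otherwise, by the interlacing of eigenvalues, the matrix $\w G:=(z_S-H_T)^{-1}$ is positive definite and $\tr\w G^2\leq\tr G_S^2$. Block inversion gives, for $j\in T$,
\begin{equation}\label{eq: block}
\frac1g=z_S-H_{ii}-\langle h,\w Gh\rangle,\qquad (G_S)_{ji}=g\,(\w Gh)_j,\qquad
(G_S)_{jj}=\w G_{jj}+g\,(\w Gh)_j^2.
\end{equation}
Since $g>0$, the last identity shows that $\w G_{jj}\leq(G_S)_{jj}$. Hence $\w G$ is tame, and therefore $z_T\leq z_S$. Both $\w G$ and $G_T$ are resolvents of $H_T$ at points to the right of its spectrum, so
$$\w G\preceq G_T\qquad\mbox{and}\qquad \w G^2\preceq G_T^2.$$
The two inequalities now follow from the first two identities in \eqref{eq: block}.
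\end{proof}

In the notation of the lemma, define the event
$$\Event_{S,i}:=\big\{\langle h,G_Th\rangle>x\|h\|_2^2+2\eps\big\}.$$
As $h$ is independent of $H_T$, Lemma~\ref{l: quadratic} yields
\begin{equation}\label{eq: rare}
\Prob(\Event_{S,i}\mid H_T)=o(1/n).
\end{equation}
Outside $\Event_{S,i}$ we have $1/g\geq z_*-3\eps-x\|h\|_2^2$, because $\kappa\leq\eps$. In view of \eqref{eq: constants}, outside $\Event_{S,i}$
\begin{equation}\label{eq: improve}
\|h\|_2^2\leq s+\eps\ \Longrightarrow\ g<x,\qquad\qquad
\|h\|_2^2\leq 1+\eps\ \Longrightarrow\ g<K.
\end{equation}
This will improve on (T1) and (T2). The next lemma improves on (T3).

\begin{lemma}\label{l: trace}
We have $\E\tr G_{[n]}^2=O(n)$.
\end{lemma}
\begin{proof}
Let $1\leq m\leq n$. We apply Lemma~\ref{l: schur} with $S=[m]$, $i=m$, $T=[m-1]$, and write
$$M:=G_T^2,\qquad \Event:=\Event_{S,i}\cup\{\|h\|_2^2>s+\eps\}.$$
We always have $g\leq K$ by (T1), and $g<x$ outside $\Event$ by \eqref{eq: improve}. Thus
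$$
(G_S^2)_{mm}\leq K^2+x^2\langle h,Mh\rangle+K^2\,{\bf 1}_\Event\,\langle h,Mh\rangle.
$$
Let $\E'$ and $\Prob'$ refer to conditioning on $H_T$. Since $\zeta$ is centered, $\E'\langle h,Mh\rangle=(s+o(1))\,n^{-1}\tr M$.

We claim that the last term contributes only $o(1/n)\tr M$. First consider the diagonal part of the form. If $\|h\|_2^2>s+\eps$, then $\sum_{l\neq j}h_l^2>s+\eps/2$, and the latter event is independent of $h_j$. So, by \eqref{eq: rare} and Lemma~\ref{l: chernoff}(i), for every $j\in T$,
$$
\E'\big({\bf 1}_\Event\, h_j^2\big)\leq\kappa^2\,\Prob'(\Event_{S,i})+\frac1n\,\Prob\Big\{\sum_{l\neq j}h_l^2>s+\frac\eps2\Big\}=o(1/n).
$$
For the off-diagonal part, we use $\Prob'(\Event)=o(1)$, the Cauchy--Schwarz inequality, Lemma~\ref{l: moments} and the bound $\tr M^2\leq(\tr M)^2$:
$$
\E'\big({\bf 1}_\Event\,|Z_M(h)|\big)\leq\sqrt{\Prob'(\Event)}\;\frac{\sqrt2\,\tr M}{n}=o(1/n)\tr M.
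$$
This proves the claim. Consequently, with $\gamma:=(1+sx^2)/2<1$, for all large $n$ and all $m\leq n$,
$$\E'(G_{[m]}^2)_{mm}\leq K^2+\frac{\gamma}{n}\tr G_{[m-1]}^2.$$
Put $t_m:=n^{-1}\E\tr G_{[m]}^2$, so that $t_0=0$. Relabeling the indices in $[m]$ changes neither the law of $H_{[m]}$ nor the value of $z_{[m]}$. Hence
$$t_m=\frac mn\,\E(G_{[m]}^2)_{mm}\leq K^2+\gamma\, t_{m-1},$$
and $t_n\leq K^2/(1-\gamma)$ by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th: upper}]
Each of the following holds with probability tending to one:
\begin{itemize}
\item none of the events $\Event_{[n],i}$, $i\leq n$, occurs, by \eqref{eq: rare};
\item $\|\Row_i(H)\|_2^2\leq1+\eps$ for all $i$, by assumption;
\item $\|\Row_i(H)\|_2^2>s+\eps$ for at most $\delta n$ indices $i$, by Lemma~\ref{l: chernoff}(i) and Markov's inequality;
\item $\tr G_{[n]}^2<n/\sqrt\kappa$, by Lemma~\ref{l: trace} and Markov's inequality.
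\end{itemize}
Suppose that all four hold. By \eqref{eq: improve}, all diagonal entries of $G_{[n]}$ are strictly less than $K$, and all but at most $\delta n$ of them are strictly less than $x$. The inequality in (T3) is strict as well. By continuity, for all $z$ close enough to $z_{[n]}$ we have $z>\lambda_1(H)$ and $(z-H)^{-1}$ is tame. The minimality of $z_{[n]}$ then forces $z_{[n]}=z_*$, whence $\lambda_1(H)<z_*$. The same argument applies to $-H$.
\end{proof}

\section{Lower bound for the largest eigenvalues}\label{s: lower}

Together with Theorem~\ref{th: upper}, the next statement proves Theorem~C.

\begin{theorem}\label{th: lower}
For every fixed $k\geq1$ and $z<\Lambda(s)$ we have $\Prob\{\lambda_k(H)>z\}\to1$.
\end{theorem}

Let $\ell:=\lceil\delta n\rceil$, let $I_1,\dots,I_k\subset[n]$ be disjoint deterministic sets of size $\ell$, and let $J$ be the complement of their union. For $i\notin J$ put $h_i:=(H_{ij})_{j\in J}$. For each $a\leq k$, let $i_a$ be the first index in $I_a$ maximizing $\|h_i\|_2$, and set $u_a:=h_{i_a}$. Then $u_1,\dots,u_k$ and $H_J$ are independent. Moreover, the coordinates of each $u_a$ are exchangeable, since permuting $J$ does not affect the choice of $i_a$.

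\begin{lemma}\label{l: heavy}
For each $a\leq k$, $\|u_a\|_2\to1$ in probability.
\end{lemma}
\begin{proof}
For $I\subset[n]$ of size $\ell$, let $F_I:=\max_{i\in I}\|\Row_i(H)\|_2$. Its mean $\beta$ does not depend on $I$. For fixed $t>0$, Talagrand's inequality gives
$$\Prob\{|F_I-\beta|\geq t\}\leq Ce^{-ct^2/\kappa^2}=o(\delta).$$
Since $[n]$ is covered by at most $2/\delta$ such sets, $\max_{i\leq n}\|\Row_i(H)\|_2-\beta\to0$ in probability. Thus $\beta\to1$, and $F_{I_a}\to1$ in probability. It remains to note that $\max_{i\leq n}\sum_{j\notin J}H_{ij}^2\to0$ in probability, by Lemma~\ref{l: chernoff}(ii) and the union bound.
\end{proof}

\begin{lemma}\label{l: forms}
Fix $L>0$, and let $Q$ be a symmetric matrix indexed by $J$ which is a function of $H_J$ and satisfies $\|Q\|\leq L$. Then for all $a,a'\leq k$,
$$\langle u_a,Qu_{a'}\rangle-{\bf 1}_{\{a=a'\}}\,\frac{\tr Q}{|J|}\longrightarrow0\quad\mbox{in probability}.$$
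\end{lemma}
\begin{proof}
We bound a quantity associated with $u_a$ by the sum over all $\ell=o(n)$ candidates $h_i$, $i\in I_a$. For $a\neq a'$ this gives
$$
\E\big(\langle u_a,Qu_{a'}\rangle^2\mid H_J,u_{a'}\big)\leq\sum_{i\in I_a}\E\big(\langle h_i,Qu_{a'}\rangle^2\mid H_J,u_{a'}\big)\leq\frac\ell n\,L^2\|u_{a'}\|_2^2,
$$
which tends to zero in probability. In the same way, Lemma~\ref{l: moments} gives $\E Z_Q(u_a)^2\leq 2\ell L^2/n\to0$.

We are left with the sum $\sum_jQ_{jj}(u_a)_j^2$. Applying an independent uniform permutation to the coordinates of $u_a$ does not change the joint law of $(Q,u_a)$. With respect to this permutation, the sum has mean $\|u_a\|_2^2\tr Q/|J|$ and variance at most
$$2L^2\sum_j(u_a)_j^4\leq2L^2\kappa^2\|u_a\|_2^2.$$
Chebyshev's inequality and Lemma~\ref{l: heavy} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th: lower}]
If $s\geq1/2$, then $\Lambda(s)=2\sqrt s$ and the statement follows from the semi-circular law. Let $s<1/2$. Then $\Lambda(s)>2\sqrt s$, and we may assume that $z>2\sqrt s$. By \eqref{eq: stieltjes}, the function $\varphi$ is strictly decreasing and $\varphi(\Lambda(s))=1/\theta(s)=\Lambda(s)$. Hence $\varphi(z)>z$.

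Fix $z'\in(2\sqrt s,z)$ and define
$$f(t):=\frac{{\bf 1}_{\{t\leq z'\}}}{z-t},\qquad Q:=f(H_J),$$
with $f(z):=0$. Then $\|Q\|\leq1/(z-z')$ and $Q(z-H_J)Q=Q$. The function $f$ is bounded and its only discontinuity lies outside the support of $\mu_s$, so $\tr Q/|J|\to\varphi(z)$ in probability.

Consider the vectors $y_a:=e_{i_a}+Qu_a\in\R^n$, where $e_i$ are the standard basis vectors and $Qu_a$ is extended by zeros outside $J$. We have
\begin{align*}
\langle y_a,(H-z)y_{a'}\rangle
&=H_{i_ai_{a'}}-z{\bf 1}_{\{a=a'\}}+2\langle u_a,Qu_{a'}\rangle-\langle u_a,Q(z-H_J)Qu_{a'}\rangle\\
&=H_{i_ai_{a'}}-z{\bf 1}_{\{a=a'\}}+\langle u_a,Qu_{a'}\rangle.
\end{align*}
By Lemma~\ref{l: forms} and the bound $|H_{i_ai_{a'}}|\leq\kappa$, this $k\times k$ matrix converges in probability to $\varphi(z)-z>0$ times the identity. Thus, with probability tending to one, $H-z$ is positive definite on a subspace of dimension $k$, that is, $\lambda_k(H)>z$.
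\end{proof}

\section{Sparse Wigner matrices: centered and non-centered}

We return to the matrices $W_n$, and set
$$F_n:=\max_{i\leq n}\|\Row_i(W_n)\|_2,\qquad R_n:=\sqrt{\E F_n^2}\geq\sqrt{np_n}.$$
The reason why a single scaling handles every level of sparsity is that the longest row is always long.

\begin{lemma}\label{l: scale}
For all large $n$ we have $R_n^2\geq\frac12(\log n)^{9/10}$. Moreover, $F_n/R_n\to1$ in probability.
\end{lemma}
\begin{proof}
Let $r:=\lceil(\log n)^{9/10}\rceil$ and $q:=\Prob\{|\xi|\geq1\}$. Note that $q>0$ since $\E\xi^2=1$. In each of the first $\lfloor n/2\rfloor$ rows, choose $r$ disjoint groups of $\lfloor n/(2r)\rfloor$ entries from the last $\lceil n/2\rceil$ columns. All these entries are independent. As $np_n\to\infty$, for large $n$ a given group contains an entry of absolute value at least one with probability at least
$$1-\exp\big(-qp_n\lfloor n/(2r)\rfloor\big)\geq1-e^{-2/r}\geq 1/r.$$
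So, in a given row, all $r$ groups do so with probability at least $r^{-r}\geq n^{-1/2}$. It follows that
$$\Prob\{F_n^2\geq r\}\geq1-(1-n^{-1/2})^{\lfloor n/2\rfloor}\to1,$$
which proves the first assertion. The second follows because $R_n\to\infty$ while, by Talagrand's inequality, the variance of $F_n$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorems~A and~B]
In both theorems $p_n(\E\xi)^2\to0$. Every subsequence has a further subsequence along which $np_n/R_n^2$ tends to some $s\in[0,1]$, and it is enough to prove convergence along such a subsequence. Set
$$H:=(W_n-\E W_n)/R_n.$$
The entries of $H$ are centered. By Lemma~\ref{l: scale}, for large $n$ they are bounded by $2\|\xi\|_\infty/R_n\leq(\log n)^{-2/5}$. Their variance, multiplied by $n$, equals $np_n(1-p_n(\E\xi)^2)/R_n^2$, which is at most one and tends to $s$. Each row of $\E W_n$ has norm $\sqrt n\,p_n|\E\xi|\leq R_n\sqrt{p_n}\,|\E\xi|=o(R_n)$, so $\max_i\|\Row_i(H)\|_2\to1$ in probability, again by Lemma~\ref{l: scale}.

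Thus Theorem~C applies, and $\|H\|$ and each $\lambda_k(H)$ converge in probability to $\Lambda(s)$. At the same time, $F_n/R_n\to1$ gives $\theta_n/R_n\to\theta(s)$, and hence $\rho_n/R_n\to\Lambda(s)>0$ in probability.

If $\E\xi=0$, then $W_n=R_nH$, and Theorem~A follows from
$$R_n\lambda_k(H)\leq|\lambda_{|k|}(W_n)|\leq R_n\|H\|.$$
In general, $W_n-R_nH$ has rank at most one. By Weyl's inequalities for eigenvalues and for singular values, for $k\geq2$,
$$R_n\lambda_{k+1}(H)\leq\lambda_k(W_n)\leq|\lambda_{|k|}(W_n)|\leq|\lambda_{|2|}(W_n)|\leq R_n\|H\|,$$
and Theorem~B follows.
\end{proof}

\end{document}
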